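\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim}{Claim}

\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Taut}{\mathrm{Taut}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\sand}{\mathbin{\&}}

\begin{document}

\title{Axiomatizable predicate logics of left-continuous t-norms\\ are strongly complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
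We prove that every recursively axiomatized extension of MTL$\forall$ that is standard complete is strongly standard complete. This follows from a dichotomy for all classes of left-continuous t-norms defined by sentences: either the consequence relation is finitary, or the set of tautologies is $\Pi^0_2$-hard. The first case is characterized by closure under certain MacNeille completions, and for finitely defined classes it is equivalent to recursive axiomatizability. We also prove that the tautologies of the cancellative left-continuous t-norms form a $\Pi^1_2$-complete set, so that no effective infinitary calculus axiomatizes them.
\end{abstract}

\section{Introduction}

Mostowski \cite{Mos} raised the problem of deciding which many-valued predicate logics can be axiomatized. For logics of t-norms, the answers have come one family at a time. Gödel logic \cite{Horn} and the logic MTL$\forall$ of all left-continuous t-norms \cite{MO} have strongly complete finitary calculi. Scarpellini \cite{Sca} proved that Łukasiewicz logic is not recursively axiomatizable, and Ragaz \cite{Rag} that it is $\Pi^0_2$-complete. Montagna showed that product logic and the logic of all continuous t-norms are not arithmetical \cite{Mon01}, and that the Gödel t-norm gives the only axiomatizable class of continuous t-norms \cite{Mon05}. See \cite{HMN} for a survey.

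In the negative cases, strong completeness requires infinitary rules. Castaño, Díaz Varela and Savoy \cite{CDS} obtained it for the class of all continuous t-norms by adding to Hájek's BL$\forall$ \cite{Haj98} one quantifier axiom and Kułacka's rule \cite{Kul}
\[
\tag{Inf}
\frac{\phi\vee(\alpha\to\beta^n):n\in\N}{\phi\vee(\alpha\to\alpha\sand\beta)}.
\]

In all these examples, the tautologies are recursively enumerable (r.e.) exactly when no infinitary rule is needed. Yet the first property concerns single sentences and the second concerns infinite theories. They differ in propositional logic, where Łukasiewicz logic is decidable but its standard consequence relation is not finitary. Accordingly, weak, finite strong and strong standard completeness are treated as three separate properties \cite{CEGGMN}. The closest earlier result we know of is Preining's: for Gödel logics over closed subsets of $[0,1]$, axiomatizability is equivalent to compactness of entailment \cite{Pre,BPZ}. It rests on a classification of those logics, and no such classification is available for left-continuous t-norms.

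We show that the coincidence is a general law. Let $\K$ be the class of all left-continuous t-norms validating some set of sentences. Theorem \ref{main} says that the following are equivalent:
\begin{itemize}
\item the tautologies of $\K$, added as axioms to MTL$\forall$, give a strongly complete calculus for $\K$;
\item the consequence relation of $\K$ is finitary;
\item $\K$ contains the MacNeille completion of each countable model of its elementary theory.
\end{itemize}
If they fail, the tautologies of $\K$ are $\Pi^0_2$-hard. If they hold and finitely many sentences define $\K$, the tautologies are r.e. Consequently \emph{the three standard completeness properties coincide for every recursively axiomatized extension of} MTL$\forall$. Moreover, the need for an infinitary rule, even a propositional one, already implies non-axiomatizability. The non-axiomatizability theorems above are instances of this.

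One may hope that the method of \cite{CDS} always repairs the negative cases. Theorem \ref{cancel} shows that it does not: the standard tautologies of $\Pi$MTL$\forall$ and WCMTL$\forall$, the logics of cancellative and weakly cancellative t-norms \cite{Haj02,Hor05,MNH}, are $\Pi^1_2$-complete. We know of no earlier lower bound for these two sets beyond $\Sigma^0_1$-hardness \cite{MN}.

The main idea is that a monotone map into $[0,1]$ has only countably many jumps, while the gaps of a recursively saturated, definably complete chain can be moved away from any countable set by an automorphism. Several supporting ideas are borrowed. Deriving undecidability from a failure of compactness goes back to Lindström \cite{Lin}. Describing a completion by predicates on the original algebra is used by Givant and Venema \cite{GV}. Moving undefinable sets by automorphisms is the idea of the Chang--Makkai theorem. Our translation of classical sentences is a variant of those in \cite{MN,BN}.

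Section \ref{prelim} fixes notation and states the classical theorems we use. Section \ref{negative} treats classes that are not closed under the completions above. Section \ref{completeness} treats the closed classes and proves the main theorem. Section \ref{seccancel} is devoted to cancellative t-norms.

\section{Preliminaries}\label{prelim}

\subsection{The predicate logic MTL$\forall$}

We fix a recursive language without equality, with infinitely many constants and infinitely many predicate symbols of each arity $n\geq0$. Formulas are built with $\&,\to,\wedge,\vee,0,\forall,\exists$. We abbreviate $\phi\to0$ by $\neg\phi$, the formula $(\phi\to\psi)\wedge(\psi\to\phi)$ by $\phi\leftrightarrow\psi$, and the $\&$-product of $n$ copies of $\phi$ by $\phi^n$. A \emph{theory} is a set of sentences.

MTL$\forall$ is the Hilbert calculus of Esteva and Godo \cite{EG}, with Modus Ponens and Generalization as rules. For a theory $\Lambda$, we write $\Gamma\vdash_\Lambda\phi$ if $\phi$ is provable in MTL$\forall$ from $\Gamma\cup\Lambda$. If L is an axiomatic extension of propositional MTL, then L$\forall$ is obtained by taking for $\Lambda$ the universal closures of all instances of the axioms of L.

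\subsection{Left-continuous t-norms and MTL-chains}

An \emph{MTL-chain} is a structure in the signature $\tau=\{\leq,\cdot,\to,0,1\}$ in which $\leq$ is a total order with endpoints $0<1$, the product is a commutative monoid operation with unit $1$, and $xy\leq z$ iff $x\leq y\to z$. In a complete MTL-chain,
\begin{equation}\label{dist}
x\cdot\sup S=\sup_{s\in S}xs,\qquad \sup S\to\inf S'=\inf_{s\in S,\,s'\in S'}(s\to s').
\end{equation}
A chain is \emph{standard} if its order is isomorphic to $[0,1]$. Up to isomorphism, the standard chains are the left-continuous t-norms with their residua. In them $u^k=\sup_{\eps<u}\eps^k$ for $k\geq1$.

Let $A$ be a densely ordered MTL-chain. Its \emph{MacNeille completion} $\ov A$ is the Dedekind completion of its order, with the operations
\begin{equation}\label{mac}
x\cdot y=\sup\{ab: a\leq x,\ b\leq y\},\qquad x\to y=\inf\{a\to b: a\leq x,\ y\leq b\},
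\end{equation}
where $a,b$ range over $A$. It is an MTL-chain with $A$ as a subalgebra, and the inclusion preserves all existing suprema and infima (see \cite{GJKO}). Strictly between any two elements of $\ov A$ lies an element of $A$. If $A$ is countable, then $\ov A$ is standard. Conversely, a standard chain is the completion of any countable elementary substructure containing the rationals.

A \emph{filter} of $A$ is a nonempty upward closed set $F$ closed under products. In the quotient $A/F$ we have $a/F\leq b/F$ iff $fa\leq b$ for some $f\in F$.

\subsection{Models and validity}

A $B$-\emph{structure} $M$ over an MTL-chain $B$ has a nonempty domain, an element for each constant, and a $B$-valued function for each predicate. Values $\|\phi\|^M$ are computed as usual, with $\forall$ as infimum and $\exists$ as supremum. These are required to exist, which is automatic when $B$ is complete. A sentence is \emph{valid} in $B$ if it always has value $1$. Over a standard chain, every structure has a countable substructure in which all formulas keep their values: close under countably many witnesses for each infimum and supremum.

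Throughout, $\K$ is a nonempty class of standard chains, and $\Taut(\K)$ is the set of sentences valid in all its members. We write $\Gamma\vDash_\K\phi$ if every structure over a member of $\K$ that gives value $1$ to all of $\Gamma$ gives value $1$ to $\phi$. This relation is \emph{finitary} if $\Gamma$ can always be replaced by a finite subset. The calculus $\vdash_\Lambda$ is \emph{complete} for $\K$ if its provable sentences are those of $\Taut(\K)$. It is \emph{strongly complete} if $\vdash_\Lambda$ and $\vDash_\K$ agree on all theories, and \emph{finitely strongly complete} if they agree on finite ones.

Let $\St(\Lambda)$ be the class of standard chains validating $\Lambda$. \emph{Standard completeness} of $\vdash_\Lambda$, in any of the three senses, refers to $\St(\Lambda)$. A class of the form $\St(\Lambda)$ is \emph{definable}, and it is \emph{finitely definable} if $\Lambda$ can be taken finite. Any class $\K$ has the same tautologies as the definable class $\St(\Taut(\K))$, and the two are equal if $\K$ is definable. The standard L-chains are defined by the axioms of L, with nullary predicates in place of variables.

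\subsection{Classical model theory}

The word \emph{classical} refers to ordinary first-order logic with equality, whose implication we write $\Rightarrow$. Let $\Th(\K)$ be the classical $\tau$-theory of $\K$. Its models are dense MTL-chains. They are also \emph{definably complete}: every subset definable with parameters has a supremum.

A structure is \emph{recursively saturated} if it realizes each finitely satisfiable recursive set of formulas with finitely many free variables and parameters. In such a structure, a finite partial elementary self-map can be extended so that any given element belongs to its domain, or to its range. We need two further results.

\begin{lemma}[Barwise--Schlipf, Ressayre; see {\cite[Chapter 15]{Kaye}}]\label{resp}
Let $A$ be a countable recursively saturated structure of finite signature, and let $\rho$ be a classical sentence in a larger finite signature. If $\rho$ is consistent with the theory of $A$, then $A$ has a recursively saturated expansion satisfying $\rho$.
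\end{lemma}

\begin{lemma}[Craig--Vaught \cite{CV}]\label{CV}
Let $U$ be an r.e. classical theory of finite signature with only infinite models. There is a classical sentence $\theta$ in a larger finite signature such that the models of $U$ are exactly the reducts of the models of $\theta$.
\end{lemma}

Hardness refers to many-one reductions. If $W_e$ is the $e$th r.e. set, then $\{e:W_e\text{ is infinite}\}$ is $\Pi^0_2$-complete.

\section{Classes that are not closed under completions}\label{negative}

\subsection{Countermodels over a completion}

Let $v$ be a new constant.

\begin{lemma}\label{rho}
From a sentence $\sigma$ one can compute a classical sentence $\rho_\sigma$, in a finite signature containing $\tau\cup\{v\}$, with the following property. A countable structure $(A,v)$ has an expansion satisfying $\rho_\sigma$ iff $A$ is a dense MTL-chain and $\|\sigma\|^N\leq v<1$ for some $\ov A$-structure $N$.

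Moreover, each such expansion determines such an $N$ with domain $A$. For every subformula $\psi$ of $\sigma$ and tuple $\bar m$, the set $\{a\in A:a\leq\|\psi(\bar m)\|^N\}$ is definable with parameters in the expansion.
\end{lemma}

\begin{proof}
Add the constants of $\sigma$ and, for each subformula $\psi(\bar x)$, a relation symbol $R_\psi(\bar x,z)$. Put $X_\psi(\bar m)=\{a:R_\psi(\bar m,a)\}$. For $X\subseteq A$, let $\cl(X)$ be the set of lower bounds of the set of upper bounds of $X$. Thus $\cl(X)=\{a\in A:a\leq\sup X\}$, the supremum being taken in $\ov A$.

The sentence $\rho_\sigma$ says that $A$ is a dense MTL-chain, that $v<1$ is an upper bound of $X_\sigma$, and that the following hold for all values of the free variables. For atomic formulas, $X_{Q(\bar t)}=\cl(Y_Q(\bar t))$, where $Y_Q$ is given by one further relation symbol for each predicate $Q$ of $\sigma$. For the others,
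\begin{align*}
X_0&=\{0\}, & X_{\psi\wedge\chi}&=X_\psi\cap X_\chi, & X_{\psi\vee\chi}&=X_\psi\cup X_\chi,\\
X_{\psi\&\chi}&=\cl(X_\psi\cdot X_\chi), & X_{\psi\to\chi}&=\{c:cX_\psi\subseteq X_\chi\},\\
X_{\forall y\psi}&=\textstyle\bigcap_m X_\psi(m), & X_{\exists y\psi}&=\cl\bigl(\textstyle\bigcup_m X_\psi(m)\bigr).
\end{align*}
Given an expansion, set $Q^N(\bar m)=\sup Y_Q(\bar m)$. By induction, $X_\psi(\bar m)=\{a:a\leq\|\psi(\bar m)\|^N\}$.

Conversely, given $N$, we may assume its domain is countable. As there is no equality, we may pull $N$ back along a surjection from $A$. The same formula then defines the required expansion.
\end{proof}

Let $T_\sigma$ be the r.e. theory consisting of the $\tau\cup\{v\}$-consequences of $\rho_\sigma$ and the scheme of definable completeness.

\begin{lemma}\label{avoid}
Let $(A,v)$ be a countable recursively saturated model of $T_\sigma$, and let $J\subseteq\ov A\setminus A$ be countable. There is an $\ov A$-structure $N$ such that $\|\sigma\|^N\leq v$ and no instance of a subformula of $\sigma$ has its value in $J$.
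\end{lemma}

\begin{proof}
The sentence $\rho_\sigma$ is consistent with the theory of $(A,v)$, since otherwise $T_\sigma$ would contain the negation of a sentence true in $(A,v)$. Lemma \ref{resp} gives a recursively saturated expansion $A^+$ satisfying $\rho_\sigma$. Let $N_0$ be the structure it determines. Let $V$ be the countable set of those values in $N_0$ of instances of subformulas of $\sigma$ that lie outside $A$.

\begin{claim}
For $x\in V$ and a finite tuple $\bar a$ in $A$, there are $b<x<c$ in $A$ with the same $\tau$-type over $\bar a$.
\end{claim}

The set $X=\{a\in A:a\leq x\}$ is definable in $A^+$. Consider the recursive set of formulas saying that $y\in X$, that $z\notin X$, and that $\chi(y,\bar a)\Leftrightarrow\chi(z,\bar a)$ for each $\tau$-formula $\chi$. If a finite part were unsatisfiable, $X$ would be a Boolean combination of finitely many sets $\chi(A,\bar a)$. Then $X$ would have a supremum in $A$. That supremum would be $x$, although $x\notin A$. So the set is realized in $A^+$, which proves the claim.

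We now build an automorphism $g$ of $A$ by back-and-forth, starting from $v\mapsto v$. Besides the usual steps, we devote one step to each pair $(x,j)\in V\times J$. Let $p$ be the finite elementary map built so far, and apply the claim to $x$ and the domain of $p$. Choose $d\in A$ such that $p\cup\{b\mapsto d\}$ is elementary. Then $p\cup\{c\mapsto d\}$ is also elementary. If $d>j$ we take the first extension, and if $d<j$ the second.

The map $g$ extends to an automorphism $\ov g$ of $\ov A$. In the first case $\ov g(x)>d>j$, and in the second $\ov g(x)<d<j$. Thus $\ov g(V)$ misses $J$, and so does $\ov g(A)=A$. Let $N$ be obtained by applying $\ov g$ to all values of $N_0$.
\end{proof}

\begin{lemma}\label{alpha}
There is a computable sequence $\alpha_0,\alpha_1,\dots$ of classical sentences in a finite signature containing $\tau\cup\{v\}$, a constant $o$ and a unary function symbol $s$, such that:
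\begin{enumerate}
\item $\alpha_0$ implies that $v<1$, that $s$ is injective, and that $o$ is outside the range of $s$;
\item the $\tau\cup\{v\}$-reduct of any model of all the $\alpha_n$ is a recursively saturated model of $T_\sigma$;
\item if each finite subset of $T_\sigma$ holds in $(B,v)$ for some $B\in\K$ and $v\in B$, then for each $n$ some member of $\K$ has an expansion satisfying $\alpha_0,\dots,\alpha_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha_0$ be the statement in (1), and write $\underline i$ for $s^i(o)$. List effectively all r.e. sets $p_i$ of $\tau$-formulas with free variables among $x,y_1,\dots,y_{r(i)}$, where $r(i)\geq1$ is computable. Let $p_{i,n}$ be the conjunction of the members of $p_i$ enumerated in the first $n$ steps. Add binary function symbols $\pi$ and $F$, and code tuples by $\langle y_1,\dots,y_r\rangle=\pi(y_1,\pi(y_2,\dots))$. The remaining $\alpha_n$ enumerate $T_\sigma$ together with the sentences
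\[
\forall\bar y\,\bigl(\exists x\,p_{i,n}(x,\bar y)\Rightarrow p_{i,n}(F(\underline i,\langle\bar y\rangle),\bar y)\bigr).
\]
If $p_i(x,\bar a)$ is finitely satisfiable in a model, then $F(\underline i,\langle\bar a\rangle)$ realizes it. This gives (2).

For (3), choose $(B,v)$ satisfying $v<1$ and the relevant part of $T_\sigma$. Interpret $o,s$ as required, and $\pi$ by an injection. The values $F(\underline i,\langle\bar a\rangle)$ can now be chosen independently. Only finitely many pairs $(i,n)$ are involved. For given $i$ and $\bar a$, take a witness for the largest such $n$ that has one.
\end{proof}

\subsection{Approximate homomorphisms}

Let $\theta$ be a classical sentence in a given finite signature. Replace the function symbols of positive arity by predicates for their graphs, and equality by a new predicate $E$. Conjoin the axioms saying that $E$ is a congruence and that the graphs define functions modulo $E$. Put the result in negation normal form, and let $\theta^*$ be this sentence read in the language of MTL$\forall$. A classical model of $\theta$, viewed as a $\{0,1\}$-valued structure, gives $\theta^*$ the value $1$.

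Let $M$ be a structure over a standard chain, and let $\eps^2>0$. We write $M_\eps$ for the classical structure with the same domain and constants in which $R(\bar m)$ holds iff $\|R(\bar m)\|^M>\eps$.

\begin{lemma}\label{crisp}
If $R(\bar m)$ holds in $M_\eps$, then $\eps\cdot\|\neg R(\bar m)\|=0$ and $\|\neg R(\bar m)\|<\eps$. If $\|\theta^*\|>\eps$, then $M_\eps/E$ is a model of $\theta$.
\end{lemma}

\begin{proof}
The first assertion follows from $x\cdot\neg x=0$ and $\eps^2>0$. Hence every literal of value greater than $\eps$ is true in $M_\eps$. This property passes through $\wedge,\vee,\forall$ and $\exists$, which gives the second assertion.
\end{proof}

Let $G_\cdot$ and $G_\to$ be the predicates for the graphs of the two operations, and let $P$ be a new unary predicate. Let $H$ be the $\wedge$-conjunction of the universal closures of
\begin{gather*}
\neg(x\leq y)\vee(P(x)\to P(y)),\tag{H1}\\
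\neg G_\cdot(x,y,z)\vee\bigl(P(z)\leftrightarrow(P(x)\sand P(y))\bigr),\tag{H2}\\
\neg G_\to(x,y,z)\vee\bigl(P(z)\leftrightarrow(P(x)\to P(y))\bigr),\tag{H3}\\
P(x)\to\exists y\,(\neg(x\leq y)\wedge P(y)),\tag{H4}\\
\bigl(\forall y\,((y\leq x)\vee P(y))\bigr)\to P(x).\tag{H5}
\end{gather*}
A classical expansion of a standard chain $B$ gives a $B$-structure with domain $B$, in which the classical predicates are $\{0,1\}$-valued and $P(a)=a$. We call it the \emph{natural structure} of the expansion. In it $H$ has value $1$ and $P(v)$ has value $v$.

Now fix $\sigma$ and the sentences $\alpha_n$ of Lemma \ref{alpha}. Let $\ell(\psi)$ count the occurrences of binary connectives and quantifiers in $\psi$, and put $k=17\ell(\sigma)+2$.

\begin{lemma}\label{key}
Let $B$ be a standard chain in which $\sigma$ is valid, and let $M$ be a countable $B$-structure. Suppose that $\eps^2>0$, that $\|H\|^M>\eps$, and that $M_\eps/E$ satisfies all the $\alpha_n$. Then $\eps^k\leq\|P(v)\|^M$.
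\end{lemma}

\begin{proof}
Let $A$ be the $\tau$-reduct of $M_\eps/E$. Write $[m]$ for the class of $m$, and $P(m)$ for $\|P(m)\|^M$. For $x,y\in B$, let $x\sim_n y$ mean that $\eps^nx\leq y$ and $\eps^ny\leq x$. We use the following consequences of residuation:
\begin{itemize}
\item $x\sim_i y\sim_j z$ implies $x\sim_{i+j}z$;
\item $x\sim_i x'$ and $y\sim_j y'$ imply $x\circ y\sim_{i+j}x'\circ y'$ for $\circ\in\{\cdot,\to,\wedge,\vee\}$;
\item if two families are related termwise by $\sim_i$, so are their suprema and their infima.
\end{itemize}
From $\|H\|>\eps$ and Lemma \ref{crisp} we obtain:
\begin{enumerate}[(a)]
\item $\eps P(m)\leq P(m')$ whenever $[m]\leq[m']$;
\item $P(m'')\sim_1P(m)\circ P(m')$ whenever $[m'']=[m]\circ[m']$, for $\circ\in\{\cdot,\to\}$;
\item $\eps^2P(m)\leq\sup\{P(m'):[m']<[m]\}$;
\item $\eps^2\inf\{P(m'):[m']>[m]\}\leq P(m)$.
\end{enumerate}
For (a) and (b), the first disjunct of (H1)--(H3) is below $\eps$, so the second is above it. For (c), multiply the inequality given by (H4) once more by $\eps$; the terms with $[m]\leq[m']$ vanish. For (d), the terms of the infimum in (H5) with $[m']\leq[m]$ exceed $\eps$, so that infimum is at least $\eps\cdot\inf\{P(m'):[m']>[m]\}$.

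Define $h,h^+\colon\ov A\to B$ by
\[
h(x)=\sup\{P(m):[m]<x\},\qquad h^+(x)=\inf\{h(y):y>x\}.
\]
The map $h$ is monotone and preserves all suprema; in particular $h(0)=0$. By (a) and (c),
\begin{equation}\label{hP}
\eps\,h([m])\leq P(m),\qquad \eps^2P(m)\leq h([m]).
\end{equation}
If $[m']>[m]$, then $\eps h^+([m])\leq\eps h([m'])\leq P(m')$. With (d) and \eqref{hP}, this gives $\eps^5h^+(a)\leq h(a)$ for every $a\in A$.

Let $J=\{x\in\ov A\setminus A:h(x)<h^+(x)\}$. The open intervals $(h(x),h^+(x))$ for $x\in J$ are nonempty and pairwise disjoint. Since $B$ is standard, $J$ is countable. The inequality $\eps^5h^+(x)\leq h(x)$ holds for all $x\notin J$, and therefore
\begin{equation}\label{hinf}
h(\inf S)\sim_5\inf h(S)\qquad\text{if $S\neq\emptyset$ and $\inf S\notin J$.}
\end{equation}
Indeed, $h(\inf S)\leq\inf h(S)$, with equality if $\inf S\in S$, and otherwise $\inf h(S)\leq h^+(\inf S)$.

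For $a,b\in A$ and $\circ\in\{\cdot,\to\}$, (b) and \eqref{hP} give $h(a\circ b)\sim_7h(a)\circ h(b)$. Taking suprema in \eqref{mac}, we get $h(xy)\sim_7h(x)h(y)$ for all $x,y\in\ov A$. Suppose next that neither $y$ nor $x\to y$ is in $J$. Letting $a\leq x$ and $b\geq y$ range over $A$, we get from \eqref{dist}, \eqref{mac} and \eqref{hinf}
\[
h(x\to y)\sim_5\inf_{a,b}h(a\to b)\sim_7\inf_{a,b}\bigl(h(a)\to h(b)\bigr)=h(x)\to\inf_b h(b)\sim_5h(x)\to h(y).
\]
Finally, $h$ preserves $\wedge$ and $\vee$ exactly.

By Lemma \ref{alpha}(2), $(A,[v])$ is a countable recursively saturated model of $T_\sigma$. Let $N$ be given by Lemma \ref{avoid} for the set $J$. Let $N'$ be the $B$-structure obtained by applying $h$ to the atomic values of $N$. No relevant value of $N$ lies in $J$, so the estimates above give, by induction on the subformulas $\psi$ of $\sigma$,
\[
h(\|\psi(\bar m)\|^N)\sim_{17\ell(\psi)}\|\psi(\bar m)\|^{N'}.
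\]
Since $\|\sigma\|^{N'}=1$, we have $\eps^{17\ell(\sigma)}\leq h(\|\sigma\|^N)\leq h([v])$. Now apply \eqref{hP}.
\end{proof}

\subsection{Failure of compactness and of axiomatizability}

\begin{proposition}\label{hard}
Suppose that $A$ is a countable model of $\Th(\K)$ and that some $\sigma\in\Taut(\K)$ is not valid in $\ov A$. Then $\vDash_\K$ is not finitary, and $\Taut(\K)$ is $\Pi^0_2$-hard.
\end{proposition}

\begin{proof}
Choose an $\ov A$-structure and $v\in A$ with $\|\sigma\|\leq v<1$. By Lemma \ref{rho} and definable completeness, $(A,v)$ satisfies $T_\sigma$. The conjunction of any finite subset of $T_\sigma$, with $v$ existentially quantified, is true in $A$. It is therefore true in some member of $\K$, since otherwise its negation would be in $\Th(\K)$. So the conclusion of Lemma \ref{alpha}(3) holds.

Let $\Gamma=\{H\}\cup\{\alpha_n^*:n\in\N\}$. Consider a model of $\Gamma$ over a member of $\K$, which we may assume countable. Lemmas \ref{crisp} and \ref{key} give $\eps^k\leq\|P(v)\|$ for all $\eps<1$ with $\eps^2>0$. The same inequality is trivial if $\eps^2=0$. Taking the supremum, we get $\Gamma\vDash_\K P(v)$. On the other hand, each finite subset of $\Gamma$ holds in the natural structure of an expansion given by Lemma \ref{alpha}(3), and there $\|P(v)\|=v<1$. Thus $\vDash_\K$ is not finitary.

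For hardness, take a new constant $c$ and consider the r.e. theory
\[
U=\{\alpha_0\}\cup\{\,c=\underline e\Rightarrow\alpha_n\ :\ W_e\text{ has at least $n$ elements}\,\}.
\]
Its models are infinite, so Lemma \ref{CV} gives a sentence $\theta$ for it. Let $\theta_e$ be $\theta\wedge c=\underline e$, and let
\[
\delta_e\ =\ (H\wedge\theta_e^*)^k\to P(v).
\]
We show that $\delta_e\in\Taut(\K)$ iff $W_e$ is infinite.

If $W_e$ is infinite, every model of $\theta_e$ satisfies all the $\alpha_n$. Let $M$ be a countable structure over a member of $\K$, and put $u=\|H\wedge\theta_e^*\|^M$. As before, $\eps^k\leq\|P(v)\|$ for every $\eps<u$. Hence $u^k\leq\|P(v)\|$, that is, $\|\delta_e\|=1$.

If $W_e$ has exactly $n$ elements, take an expansion of a member of $\K$ satisfying $\alpha_0,\dots,\alpha_n$, and interpret $c$ as $\underline e$. The numerals are distinct, so this is a model of $U$. It expands to a model of $\theta_e$, in whose natural structure $\|\delta_e\|=v<1$.
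\end{proof}

\section{Completeness}\label{completeness}

We turn to classes that contain the completions. The point is to turn refutations of the sentences $\gamma^n\to\phi$ into a model in which $\gamma$ has value exactly $1$.

\begin{lemma}\label{quot}
Let $A$ be a dense MTL-chain and $F$ a filter such that $C=A/F$ is nontrivial and dense. The quotient map extends to a surjective homomorphism $q\colon\ov A\to\ov C$ that preserves all suprema and infima. Hence every sentence valid in $\ov A$ is valid in $\ov C$.
\end{lemma}

\begin{proof}
Put $q(x)=\sup\{a/F:a\in A,\ a\leq x\}$. This map is monotone and extends the quotient map. Suppose that $\sup q(S)<q(\sup S)$. Some $q(a)$ with $a\in A$ lies strictly between these two elements. Then $a$ is an upper bound of $S$ smaller than $\sup S$, which is absurd. Infima are treated dually.

It follows that $q$ is onto and, by \eqref{dist} and \eqref{mac}, that it is a homomorphism. Every $\ov C$-structure is the image under $q$ of an $\ov A$-structure, and $q$ commutes with the evaluation of formulas.
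\end{proof}

\begin{lemma}\label{strong}
Let $\K$ be definable and $\Lambda=\Taut(\K)$. Suppose that $\ov A\in\K$ for every countable model $A$ of $\Th(\K)$. If $\Gamma\nvdash_\Lambda\phi$, then $\Gamma\nvDash_\K\phi$.
\end{lemma}

\begin{proof}
We may assume $\Gamma=\{\gamma_1,\gamma_2,\dots\}$. Put $\eta_n=(\gamma_1\sand\cdots\sand\gamma_n)^n$. Since $\Gamma$ proves $\eta_n$, the sentence $\eta_n\to\phi$ is not in $\Lambda$. Choose $B_n\in\K$ and a $B_n$-structure $M_n$ with $\|\eta_n\|>\|\phi\|$.

Regard $(B_n,M_n)$ as a classical two-sorted structure, with a function $V_\psi$ giving the values of $\psi$ for each formula $\psi$. The clauses defining these values, including those for the quantifiers, are classical sentences. Let $(A',M')$ be a nonprincipal ultraproduct of these structures. It is $\aleph_1$-saturated, it satisfies the same clauses, and $A'$ is a model of $\Th(\K)$.

In $A'$, the elements $f_n=V_{\eta_n}$ satisfy $f_{n+1}\leq f_n$, $f_{2n}\leq f_n^2$ and $f_n>V_\phi$. Thus $F'=\{a:a\geq f_n\text{ for some }n\}$ is a filter that contains every $V_{\gamma_i}$ and omits $V_\phi$.

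We check that $A'/F'$ is dense. Suppose $b/F'<a/F'$, that is, $f_na>b$ for all $n$. Then $f_n^2a>b$, so $f_n\to b<f_na$. The open intervals $(f_n\to b,\,f_na)$ are nonempty and nested. By saturation they have a common element $c$. Then $f_nc>b$ and $f_na>c$ for all $n$, which means that $b/F'<c/F'<a/F'$.

Take a countable elementary substructure $(A,M,F)$ of $(A',M',F')$. Then $C=A/F$ is countable, nontrivial and dense. By hypothesis $\ov A\in\K$. By Lemma \ref{quot} the standard chain $\ov C$ validates $\Lambda$, so $\ov C\in\K$. The map $A\to\ov A\to\ov C$ preserves the operations and all existing suprema and infima. Composing it with the functions $V_\psi$, we obtain a $\ov C$-structure in which every $\gamma_i$ has value $1$ and $\phi$ does not.
\end{proof}

\begin{theorem}\label{main}
Let $\K$ be a nonempty definable class of left-continuous t-norms, and let $\Lambda=\Taut(\K)$. The following are equivalent:
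\begin{enumerate}[(a)]
\item $\Gamma\vdash_\Lambda\phi\iff\Gamma\vDash_\K\phi$ for every theory $\Gamma$ and sentence $\phi$;
\item $\vDash_\K$ is finitary;
\item $\ov A\in\K$ for every countable model $A$ of $\Th(\K)$.
\end{enumerate}
If these conditions fail, $\Lambda$ is $\Pi^0_2$-hard. If they hold and $\K$ is finitely definable, $\Lambda$ is $\Sigma^0_1$-complete.
\end{theorem}

\begin{proof}
Proofs are finite, so (a) implies (b). Lemma \ref{strong} and soundness show that (c) implies (a). If (c) fails, then by definability some $\ov A$ refutes a member of $\Lambda$. Proposition \ref{hard} then shows that (b) fails and that $\Lambda$ is $\Pi^0_2$-hard.

Now assume (c), and let $\K=\St(\{\sigma\})$. By Lemma \ref{rho}, the theory $\Th(\K)\cup\{\rho_\sigma\}$ has no countable model. By compactness there is $\chi\in\Th(\K)$ that is inconsistent with $\rho_\sigma$. Lemma \ref{rho} now gives $\ov A\in\K$ for every countable dense MTL-chain $A$ satisfying $\chi$. Conversely, every member of $\K$ is the completion of such an $A$. Therefore, for every sentence $\phi$,
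\[
\phi\in\Lambda\iff\chi\wedge\rho_\phi\text{ has no classical model},
\]
and $\Lambda$ is r.e. Finally, by Lemma \ref{crisp} a classical sentence $\theta$ is unsatisfiable iff $\neg((\theta^*)^2)\in\Lambda$. This gives $\Sigma^0_1$-hardness.
\end{proof}

The bound $\Pi^0_2$ cannot be raised, by Ragaz's theorem on the Łukasiewicz t-norm.

\begin{corollary}\label{weakstrong}
Let $\Lambda$ be an r.e. theory. If $\vdash_\Lambda$ is complete for some nonempty class of left-continuous t-norms, then it is strongly complete for $\St(\Lambda)$.

In particular, let {\rm L} be a consistent, recursively axiomatized extension of {\rm MTL}. Then weak, finite strong and strong standard completeness are equivalent for {\rm L}$\forall$, and they imply that {\rm L} is strongly standard complete.
\end{corollary}

\begin{proof}
The given class is contained in $\St(\Lambda)$. By soundness, $\Taut(\St(\Lambda))$ is exactly the set of sentences provable in $\vdash_\Lambda$. It is r.e., hence not $\Pi^0_2$-hard. So Theorem \ref{main}(a) holds for $\St(\Lambda)$, and all the axioms it uses are provable in $\vdash_\Lambda$.

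For the last assertion, a propositional consequence that fails in L fails in an L-chain. Reading the variables as nullary predicates over a one-element domain, we see that it fails in L$\forall$. Hence it fails in a standard L-chain.
\end{proof}

\begin{remark}
Let $\K$ be any class of continuous t-norms with a member other than the minimum. Continuity is expressed by the divisibility axiom, so $\St(\Taut(\K))$ consists of continuous t-norms, and (Inf) is sound in it. No finite set of its premises suffices: in a Łukasiewicz or product component there is, for each $n$, an element $b$ with $b^{n+1}<b^n$, and we evaluate $\phi,\alpha,\beta$ as $0,b^n,b$. So $\Taut(\K)$ is $\Pi^0_2$-hard. This recovers the non-axiomatizability theorems of Scarpellini and Montagna from a propositional fact.
\end{remark}

\begin{remark}
The last implication in Corollary \ref{weakstrong} cannot be reversed. Let $B$ be the ordinal sum of the nilpotent minimum on $[0,\frac12]$ and the minimum on $[\frac12,1]$, and let L be its propositional logic. It is decidable, since the operations are semialgebraic. By Jónsson's lemma, each L-chain is an ordinal sum $D\oplus G$ of a nilpotent minimum chain and a possibly trivial Gödel hoop. Every countable such sum embeds in $B$, so L is strongly standard complete. Consider the sentence
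\[
\bigl((\forall x\,\neg\neg P(x))\sand\forall x\,P(x)\bigr)\to(\forall x\,P(x))^2 .
\]
It is valid in every standard $D\oplus G$. This is clear if $D=\{0,1\}$. Otherwise $D$ has no atom, hence no coatom, so $G$ has a least element. If all values of $P$ are in $G$, their infimum is idempotent. If not, the two universal sentences have the same value. But the sentence fails in the subalgebra $\{0,\frac14\}\cup(\frac12,1]$ of $B$, which is a complete chain, when $P$ ranges over $(\frac12,1]$. So L$\forall$ is not standard complete.
\end{remark}

\section{Cancellative t-norms}\label{seccancel}

A chain is \emph{cancellative} if $xz=yz$ and $z\neq0$ imply $x=y$. It is \emph{weakly cancellative} if $xz=yz\neq0$ implies $x=y$. These are the chains of the finitely axiomatized logics $\Pi$MTL and WCMTL, respectively \cite{Haj02,MNH}. We show that their standard chains can express well-foundedness. The first lemma is a transfinite version of Hájek's lexicographic example \cite{Haj02}; see \cite{Hor07a} for the structure of such chains.

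\begin{lemma}\label{ord}
Let $\prec$ be a well-founded relation on a countable set $M$. There are a cancellative standard chain $B$, an element $p<1$ of $B$, and a map $P\colon M\to B\setminus\{0\}$ such that $P(x)\leq p\cdot P(y)$ whenever $y\prec x$.
\end{lemma}

\begin{proof}
Let $r$ be the rank function of $\prec$. Choose a countable ordinal $\lambda>1$ that bounds $r$ strictly and is closed under the natural (Hessenberg) sum $\#$. Let $B$ be $\lambda\times(0,1]$ with a least, absorbing element $0$ adjoined. Put
\[
(\xi,s)\leq(\zeta,t)\iff\xi>\zeta\text{ or }(\xi=\zeta\text{ and }s\leq t),\qquad(\xi,s)\cdot(\zeta,t)=(\xi\mathbin{\#}\zeta,\,st).
\]
The supremum of a nonempty set of pairs is found by taking the least first coordinate, and then the supremum of the second coordinates occurring with it. The order is complete and dense, and the pairs with rational second coordinate form a countable dense subset. So it is isomorphic to $[0,1]$.

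The sum $\#$ is commutative, associative and strictly increasing in each argument. Hence the product is cancellative and preserves suprema, and its unit is the top element $(0,1)$. Take $p=(1,1)$ and $P(x)=(r(x),1)$.
\end{proof}

The supremum argument in the next proof is the kind used to refute strong standard completeness of propositional $\Pi$MTL \cite{Hor07b}.

\begin{theorem}\label{cancel}
Let $\K$ be a class of weakly cancellative left-continuous t-norms that contains all the cancellative ones. Then $\Taut(\K)$ is $\Pi^1_2$-hard. The standard tautologies of $\Pi${\rm MTL}$\forall$ and of {\rm WCMTL}$\forall$ are $\Pi^1_2$-complete.
\end{theorem}

\begin{proof}
We begin with the upper bound, which holds for $\St(\Lambda)$ whenever $\Lambda$ is r.e. By Lemma \ref{rho}, $\phi\notin\Taut(\St(\Lambda))$ iff some $\tau$-structure on $\N$ has an expansion satisfying $\rho_\phi$ but, for each $\sigma\in\Lambda$, none satisfying $\rho_\sigma$. This condition is $\Sigma^1_2$.

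For hardness, let $Z\subseteq\N$ be $\Sigma^1_2$. By Kleene's normal form for $\Pi^1_1$ relations, there is an arithmetical formula $\xi$ such that $e\in Z$ iff, for some $X\subseteq\N$, the relation $\{(x,y):\xi(e,x,y,X)\}$ is well-founded. In the signature of arithmetic with predicates $X$ and $\prec$, let $\theta_e$ be the conjunction of Robinson's axioms and
\[
\forall x\ \ 2x\prec2\,S(x),\qquad\forall x\forall y\,\bigl(\xi(\underline e,x,y,X)\Rightarrow2x+1\prec2y+1\bigr).
\]
A nonstandard element of a model has an infinite sequence of iterated predecessors, which yields an infinite $\prec$-descending sequence. So $e\in Z$ iff $\theta_e$ has a model in which $\prec$ is well-founded, and any such model is countable.

With a new nullary predicate $p$ and a new unary predicate $P$, define
\[
\Theta_e\ =\ \theta_e^*\ \wedge\ \forall x\,(\neg P(x)\to p)\ \wedge\ \forall x\forall y\,\bigl(\neg(y\prec x)\vee(P(x)\to p\sand P(y))\bigr).
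\]
We show that $\Theta_e^2\to p$ belongs to $\Taut(\K)$ iff $e\notin Z$.

If $e\in Z$, take a model of $\theta_e$ with $\prec$ well-founded, and interpret $p$ and $P$ by Lemma \ref{ord}. Since $B$ has no zero divisors, $\neg P(x)$ has value $0$. Thus $\|\Theta_e\|=1>\|p\|$.

Conversely, suppose $\|\Theta_e\|^2>p$ in a structure $M$ over a member of $\K$, where we write $p$ and $P(x)$ for the values. Choose $\eps<\|\Theta_e\|$ with $\eps^2>p$. By Lemma \ref{crisp}, $M_\eps/E$ is a model of $\theta_e$, and $\eps P(x)\leq pP(y)$ whenever $y\prec x$ holds in $M_\eps$. Also $\eps P(x)>0$ for all $x$, since otherwise $\eps\leq\neg P(x)$ and $\eps^2\leq\eps\cdot\neg P(x)\leq p$.

If there were a sequence with $x_{n+1}\prec x_n$ for all $n$, then $s=\sup_nP(x_n)$ would satisfy
\[
0<\eps s\leq ps\leq\eps s.
\]
Weak cancellation would give $\eps=p$, contrary to $\eps^2>p$. So $\prec$ is well-founded in $M_\eps/E$, and $e\in Z$.
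\end{proof}

Call an infinitary calculus \emph{effective} if its axioms are r.e. and its rule instances form an effectively enumerated list, each with an r.e. set of premises. The calculus of \cite{CDS} is of this kind. The theorems of an effective calculus form the least fixed point of a monotone arithmetical operator, and hence a $\Pi^1_1$ set. We conclude:

\begin{corollary}
No effective infinitary calculus, even one with auxiliary symbols, is sound and complete for the cancellative or for the weakly cancellative left-continuous t-norms.
\end{corollary}

\end{document}
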